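\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand\PA{\mathit{PA}}
\newcommand\eq{\leftrightarrow}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Sequence encoding by Farey neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Je\v r\'abek's theorem that $\PA^-$, taken
without the subtraction axiom, is sequential. Sequences are stored in
the best lower approximations of a fraction, and an entry can be
written at any index, with no restriction to a cut.
\end{abstract}

A theory is \emph{sequential}, in the sense of
Pudl\'ak~\cite{pud:cuts}, if it can encode sequences whose entries
range over its entire universe. The property is delicate at the bottom
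of the hierarchy of arithmetical theories. Robinson's $Q$ lacks it
(Visser~\cite{vis:pair}), whereas Je\v r\'abek~\cite{jer:seq} proved
that it holds for the universal theory $\PA^-$, which has no induction,
no division with remainder, and not even predecessors.

Je\v r\'abek's proof uses G\"odel's $\beta$-function. It confines the
lengths of sequences to three successively smaller inductive sets: one
to make the moduli coprime, one to recode a sequence with new moduli,
and one to deal with undefined entries. Visser~\cite{vis:cont} found a
second proof for the stronger theory that includes the subtraction
axiom. It rests on the representation of binary strings by nonnegative
matrices of determinant~$1$, which goes back to Nielsen and Markov, and
was applied to weak arithmetics by Murwanashyaka~\cite{mur}. Visser
verifies a theory of concatenation for these matrices, and derives from
it an interpretation of adjunctive set theory. Indexed sequences are
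then obtained from the general construction of sequences out of sets.

In this note, we prove the theorem directly, from Je\v r\'abek's axioms
and for Pudl\'ak's definition. Call $n$ a \emph{record} of a fraction
$a/b$ if some fraction with denominator $n$ approximates $a/b$ from
below better than all fractions with smaller denominators do. Passing
from $a/b$ to a right Farey neighbour $a'/b'$ with $b'>b$ keeps the old
records and creates exactly one new record, namely~$b'$. Moreover, $b'$
can be chosen freely in an arithmetic progression, which leaves enough
room to write an index and a value into it. The $i$th entry of the
sequence is the value in the largest record with index~$i$. The
argument needs neither the Chinese remainder theorem nor a theory of
strings or sets, and it uses a cut only for the routine task of
interpreting~$Q$.

The ingredients have the following sources. The inequality for Farey
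neighbours is classical~\cite[Ch.~III]{hw}; see Ayat~\cite[\S4.2]{ayat}
for Farey series in weak arithmetic. The step from $a/b$ to $a'/b'$
amounts to the matrix multiplication by which Visser, whose work is the
closest to ours, appends an element to a string. Best approximations
from the left were used to code sets in expansions of the real line by
Hieronymi and Tychonievich~\cite{ht}. Lemma~\ref{lem:basic} and the
interpretation of $Q$ are essentially as in~\cite{jer:seq}, and we
include their proofs to keep the note self-contained.

\begin{Def}\label{def:pa}
The theory $\PA^-$ has the language $\langle0,1,+,\cdot,\le\rangle$.
Its axioms state that $+$ and $\cdot$ are commutative and associative
with neutral elements $0$ and $1$, respectively, that $\cdot$
distributes over $+$, and that
\begin{gather}
\tag{O1}x\le y\lor y\le x,\\
\tag{O2}(x\le y\land y\le z)\to x\le z,\\
\tag{S1}x+1\nleq x,\\
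\tag{S2}x\le y\to(x=y\lor x+1\le y),\\
\tag{OA}x\le y\to x+z\le y+z,\\
\tag{OM}x\le y\to xz\le yz.
\end{gather}
We write $x<y$ for $x\le y\land x\ne y$.

A theory is \emph{sequential} if there are formulas $N(x)$ and
$\beta(y,i,w)$ such that it proves the axioms of $Q$ relativized
to~$N$, as well as
\begin{multline}\tag{SEQ}
\forall w,x,k\,\exists w'\,\forall i,y\,\bigl[(N(k)\land i\le k)\to{}\\
  [\,\beta(y,i,w')\eq((i<k\land\beta(y,i,w))\lor(i=k\land y=x))]\bigr].
\end{multline}
\end{Def}

All definitions and arguments below take place in $\PA^-$. We start with
the elementary rules of calculation; (i)--(iii) will be used without
comment.

\begin{Lem}\label{lem:basic}
$\PA^-$ proves:
\begin{enumerate}
\item $\le$ is a linear order, and $x<y\eq x+1\le y$.
\item $x<y\to x+z<y+z$. Hence a common summand can be cancelled from an
equation or an inequality.
\item $x\cdot0=0$, $0<1$, and $0\le x$.
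\item If $uz+r=u'z+r'$ and $r,r'<z$, then $u=u'$ and $r=r'$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): Reflexivity follows from O1. If $x+1\le y$, then $y\nleq x$ by O2
and S1, so $x<y$ by O1. If $x<y$, then $x+1\le y$ by S2, and so again
$y\nleq x$, which gives antisymmetry.

(ii): Add $z$ to both sides of $x+1\le y$.

(iii): Cancel $x\cdot0$ from $x\cdot0+x\cdot0=x\cdot0$. We have $0<1$
by (i), and multiplying $0\le1$ by $x$ yields $0\le x$.

(iv): If $u<u'$, then $uz+r<(u+1)z\le u'z+r'$. By symmetry $u=u'$, and
then $r=r'$ by~(ii).
\end{proof}

We need an encoding of pairs in which each pair has a code in every
arithmetic progression. It suffices to leave the last digit of the code
unspecified.

\begin{Def}\label{def:pair}
We say that $n$ \emph{codes} $(x,y)$ if
\[\exists z,r\,(x<z\land y<z\land r<z\land n=z^4+xz^2+yz+r).\]
\end{Def}

\begin{Lem}\label{lem:pair}
$\PA^-$ proves:
\begin{enumerate}
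\item Each $n$ codes at most one pair.
\item For all $x,y,r$ and $b>0$, there is $t>0$ such that $tb+r$ codes
$(x,y)$. In particular, every pair has a code.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): Since $z^4\le n\le z^4+z^3+z^2+z<(z+1)^4$, and fourth powers are
monotone, $n$ determines~$z$. Two applications of
Lemma~\ref{lem:basic}~(iv) to $n=((z^2+x)z+y)z+r$ then determine $y$
and $z^2+x$, hence also~$x$.

(ii): Put $s=x+y+r+1$, $z=sb$, and $t=s(z^3+xz+y)$.
\end{proof}

\begin{Def}\label{def:rec}
A \emph{fraction} $p/q$ is an ordered pair $(p,q)$ with $q>0$; we do
not identify proportional pairs. The notations $p/q\le a/b$ and
$p/q<a/b$ stand for $pb\le aq$ and $pb<aq$, respectively. A fraction
$a/b$ is \emph{reduced} if $bc=ad+1$ for some $c,d$.

An element $n>0$ is a \emph{record} of $a/b$ if there is $m$ such that
$m/n\le a/b$, and every fraction $p/q\le a/b$ with $q<n$ satisfies
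$p/q<m/n$.
\end{Def}

Note that every record $n$ of $a/b$ is at most $b$: otherwise we could
take $a/b$ itself for $p/q$, and obtain $a/b<m/n\le a/b$.

The next lemma is the heart of the proof.

\begin{Lem}\label{lem:adj}
$\PA^-$ proves: for every reduced $a/b$ and all $k,x$, there is a
reduced $a'/b'$ such that $b'>b$, $b'$ codes $(k,x)$, and the records
of $a'/b'$ are exactly $b'$ and the records of~$a/b$.
\end{Lem}
\begin{proof}
Let $bc=ad+1$. Using Lemma~\ref{lem:pair}, choose $t>0$ such that
$tb+(b+d)$ codes $(k,x)$, and put
\[c'=ta+c,\qquad d'=tb+d,\qquad a'=a+c',\qquad b'=b+d'.\]
Then $b'>b$, $b'$ codes $(k,x)$, and $bc'=ad'+1$. Adding $c'd'$ to the
last equation gives $b'c'=a'd'+1$, so $a'/b'$ is reduced. Adding $ab$
instead gives $a'b=ab'+1$.

We claim that every fraction $p/q$ with $q<b'$ satisfies
\[\tag{$*$}
p/q\le a'/b'\quad\Longrightarrow\quad p/q\le a/b
\quad\Longrightarrow\quad p/q<a'/b'.\]
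If the first implication failed, we would have $pb'\le a'q$ and
$aq+1\le pb$, whence
\[ab'q+b'\le pbb'\le a'bq=ab'q+q,\]
contrary to $q<b'$. As for the second, $pb\le aq$ implies
$pb'b\le ab'q<ab'q+q=a'qb$, thus $pb'<a'q$ by~OM.

By $(*)$, the same fractions with denominator less than $b'$ are
$\le a/b$ and $\le a'/b'$. Consequently, $a/b$ and $a'/b'$ have the
same records $n<b'$. Also by $(*)$, $b'$ is a record of $a'/b'$, with
$m=a'$. There are no other records to consider, as those of $a/b$ are
at most $b<b'$, and those of $a'/b'$ are at most~$b'$.
\end{proof}

\begin{Def}\label{def:beta}
If $w$ codes a pair $(a,b)$ such that $a/b$ is a reduced fraction, let
$F(w)=a/b$. Otherwise, let $F(w)=0/1$, which is reduced as well. An
\emph{$i$-record} of $w$ is a record of $F(w)$ that codes a pair with
first component~$i$. Define
\[\beta(y,i,w)\quad:\eq\quad
\text{$w$ has a largest $i$-record, and this record codes $(i,y)$.}\]
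\end{Def}

\begin{Thm}\label{thm:seq}
$\PA^-$ proves
\[\tag{UPD}
\forall w,x,k\,\exists w'\,\forall i,y\,
  [\,\beta(y,i,w')\eq((i\ne k\land\beta(y,i,w))\lor(i=k\land y=x))],\]
and it is a sequential theory with respect to $\beta$ and a definable
initial segment~$N$.
\end{Thm}
\begin{proof}
Apply Lemma~\ref{lem:adj} to $a/b=F(w)$, and let $w'$ code $(a',b')$,
so that $F(w')=a'/b'$. The only new record $b'$ codes $(k,x)$ and no
other pair. Thus, for $i\ne k$, the $i$-records of $w$ and $w'$ are the
same, while the largest $k$-record of $w'$ is~$b'$. This proves (UPD),
and (UPD) implies (SEQ) for any formula~$N$.

It remains to find $N$ on which $Q$ holds. We use Solovay's shortening
method. Put
\begin{align*}
I(x)&:\eq\forall u,v\,(u\le v\le x\to\exists d\,(d+u=v)),\\
J(x)&:\eq\forall y\,(I(y)\to I(y+x)),\\
N(x)&:\eq\forall y\,(J(y)\to J(yx)).
\end{align*}
The set $I$ is downward closed and contains~$0$. It is closed under
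successor: assuming $I(x)$, the only nontrivial case of $I(x+1)$ is
$u\le x$, $v=x+1$, and there $d+u=x$ gives $(d+1)+u=v$. It follows that
$J$ is a downward closed subset of $I$ that contains $0,1$, and is
closed under~$+$. In turn, $N$ is a downward closed subset of $J$ that
contains $0,1$, and it is closed under $+$ by distributivity, and under
$\cdot$ by associativity. If $u\le v$ are in $N$, then $d+u=v$ for some
$d$, and $N(d)$ as $d\le v$. In particular, each nonzero element of $N$
has a predecessor in $N$, and $\le$ agrees on $N$ with the order
defined in~$Q$. The other axioms of $Q$, with $x+1$ as the successor
of $x$, are immediate from Definition~\ref{def:pa} and
Lemma~\ref{lem:basic}.
\end{proof}

The formula $\beta$ is of course different from the variant of G\"odel's
function used in~\cite{jer:seq}. By Lemma~\ref{lem:pair}, it defines a
partial function of $i$ and~$w$. If a total function is preferred,
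undefined entries can be read as $0$, which preserves (UPD). Since
(UPD) places no restriction on~$k$, in the presence of the subtraction
axiom we may take the whole universe for~$N$.

Finally, sequentiality is often defined as the existence of a formula
$x\in w$ that satisfies the empty set and adjunction axioms on the whole
universe (see~\cite{vis:cont}). We obtain this too, by putting
$x\in w:\eq\beta(1,x,w)$. Adjunction is an instance of (UPD). Any code
of $(0,1)$ is an empty set, as the records of $0/1$ are at most $1$,
whereas a code of $(x,1)$ is at least~$2^4$.

\begin{thebibliography}{9}

\bibitem{ayat}
Seyed Masih Ayat, \emph{The Skolem--Bang theorems in ordered fields
with an IP}, arXiv:0705.3356, 2007.

\bibitem{hw}
Godfrey H. Hardy and Edward M. Wright, \emph{An introduction to the
theory of numbers}, fifth ed., Oxford University Press, 1979.

\bibitem{ht}
Philipp Hieronymi and Michael Tychonievich, \emph{Interpreting the
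projective hierarchy in expansions of the real line}, Proceedings of
the American Mathematical Society 142 (2014), pp.~3259--3267;
arXiv:1203.6299.

\bibitem{jer:seq}
Emil Je\v r\'abek, \emph{Sequence encoding without induction},
Mathematical Logic Quarterly 58 (2012), pp.~244--248; arXiv:1201.5835.

\bibitem{mur}
Juvenal Murwanashyaka, \emph{Weak essentially undecidable theories of
concatenation II}, arXiv:2112.13907.

\bibitem{pud:cuts}
Pavel Pudl\'ak, \emph{Cuts, consistency statements and
interpretations}, Journal of Symbolic Logic 50 (1985), no.~2,
pp.~423--441.

\bibitem{vis:pair}
Albert Visser, \emph{Pairs, sets and sequences in first-order
theories}, Archive for Mathematical Logic 47 (2008), no.~4,
pp.~299--326.

\bibitem{vis:cont}
Albert Visser, \emph{From numbers to container strings},
arXiv:2411.15873, 2024, revised 2026.

\end{thebibliography}
\end{document}
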